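\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gsf}{G_{\rm sf}}
\newcommand{\Iev}{I_{\rm ev}}
\begin{document}
\title{\bf Andreev Spectroscopy of Spin Polarization\\ without an Interface Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\small

\subsubsection*{\small ABSTRACT:}
We show that the spin polarization $P$ of the current through a short contact to a superconductor can be measured without modeling the interface. Suppose that the superconductor has Zeeman energy $b$ and the interface conserves spin. Then the even part of the current tends at large bias to exactly $-bPG_N/e$, where $G_N$ is the normal-state conductance. This holds for any transparency, disorder, number of modes, and spin-dependent phase shifts. If the interface flips spins, a field average of the same signal gives $P$ with an error of order $\Gsf/G_N$, where $\Gsf$ is the total spin-flip reflection probability. No analysis of current--voltage curves with a fixed field axis can improve this order. At zero field only upper bounds on $|P|$ are possible in general, and we derive two sharp ones.

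\subsubsection*{\small INTRODUCTION}
Among the proposals in their survey of spintronics, Das Sarma, Fabian, Hu, and \v{Z}uti\'c \cite{survey} suggested using Andreev reflection to determine the spin polarization in a semiconductor. They noted that the conductance depends on both the polarization and the spin transparency of the interface, and that magnetically active interfaces can flip spins \cite{zutic99}. Here we take up the problem of separating the polarization from these interface properties.

For a ballistic contact the solution is the formula $|P|=1-G(0)/2G_N$, with $G(0)$ the zero-bias conductance \cite{dejong,soulen}. Other contacts are analyzed by fitting a model. The common choices are extensions of the Blonder--Tinkham--Klapwijk (BTK) theory \cite{btk,strijkers}, two spin-dependent transmission coefficients \cite{perez}, spin-active interfaces \cite{grein}, and, recently, spin-dependent barrier strengths \cite{li26}. The answer depends on the choice. Spectra of CrO$_2$ give polarizations between 50\% and 100\% in the extended BTK model, yet all agree with 100\% in a spin-active model \cite{lofwander}. Lifetime broadening can also imitate polarization \cite{tuuli}.

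A Zeeman field supplies more information, as Meservey and Tedrow showed for tunnel junctions \cite{meservey}. M\'elin \cite{melin} found that the resulting bias asymmetry survives in metallic contacts with a $\delta$-function barrier. Ren {\it et al.}\ \cite{ren} extracted $P$ from such spectra by a fit. The even part of the current was studied, in the tunnel limit, by Ili\'c {\it et al.}\ \cite{ilic} and measured by Strambini {\it et al.}\ \cite{strambini}. We know of no earlier prescription for $P$ that holds for an arbitrary interface, and of no error bound for spin-flip scattering.

We obtain both, within the standard scattering theory of a short contact. The electrons do not interact, the reservoirs are in equilibrium, and the superconductor has a rigid singlet gap. Orbital depairing and spin--orbit scattering inside the superconductor, which matter in some experiments \cite{ren}, are not treated. The quantity determined is the polarization of the current through the contact. It need not equal a bulk polarization \cite{mazin}.

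\subsubsection*{\small SCATTERING THEORY OF THE CONTACT}
We use the formalism reviewed in Ref.~\cite{beenakker}. Conductances are in units of $e^2/2\pi\hbar$, and we set $e=1$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$. In the normal state the contact has an energy-independent unitary scattering matrix
\[
S=\begin{pmatrix} r&t'\\ t&\rho\end{pmatrix}.
\]
Here $t$ transmits from the polarized conductor into $N$ orbital modes on the superconducting side, and $\rho$ is the $2N\times2N$ reflection matrix seen from that side. We allow any $\rho$ with $\|\rho\|\le1$; every such matrix is a block of some unitary $S$. With spin quantized along the field, define
\[
G_\sigma=\Tr(1-\rho\rho^\dagger)_{\sigma\sigma},\qquad G_N=G_\up+G_\dn,\qquad
P=\frac{G_\up-G_\dn}{G_N},
\]
\[
\Gsf=\|\rho_{\up\dn}\|_2^2+\|\rho_{\dn\up}\|_2^2 .
\]
We call the contact spin conserving if $\Gsf=0$.

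The Andreev amplitude $a(z)$ is the root of $a+1/a=2z/\Delta$ with $|a|<1$ for $\IM z>0$, extended continuously to real $z=\eps$. It satisfies $|a|=1$ in the gap, $0<a\le\Delta/\eps$ above it, and $a(-\eps)=-a(\eps)^*$.

Spin-up electrons and spin-down holes form the sector $s=+$, and the remaining states form the sector $s=-$. Let $\Pi_s$ project on sector $s$. Let $\tau_z$ be $+1$ on electrons and $-1$ on holes, and let $\tau_x$ exchange electron and hole within the same sector and mode. Holes scatter with $S^*$. We put $M=\rho\oplus\rho^*$ and define ${\bf r},{\bf t},{\bf t}',{\bf S}$ in the same way. For a Zeeman energy $0\le b<\Delta$, the reflection matrix at energy $E$ is
\[
R={\bf r}+{\bf t}'WA{\bf t},\qquad W=(1-AM)^{-1},\qquad
A=\sum_{s=\pm}s\,a(E-sb)\,\tau_x\Pi_s .
\]
With $n$ electron channels in the conductor and Fermi function $f$, the current is
\[
I(V,b)=\int G(E)\,[f(E-V)-f(E)]\,dE,\qquad G(E)=n-\|R_{ee}\|_2^2+\|R_{he}\|_2^2 .
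\]
The temperature is zero unless stated otherwise.

For any vector $c$, put $y=W^\dagger{\bf t}'^\dagger c$. Then ${\bf S}^\dagger(c,A^\dagger y)=(R^\dagger c,y)$, and unitarity gives
\[
1-RR^\dagger={\bf t}'W(1-AA^\dagger)W^\dagger{\bf t}'^\dagger .
\]
Write $\Gamma=1-M^\dagger M={\bf t}'^\dagger{\bf t}'$, which commutes with $\tau_z$. For all contractions $M$ and all $A$ with $\|A\|<1$, it follows that
\begin{equation}\label{flux}
\|\Gamma^{1/2}W(1-AA^\dagger)^{1/2}\|\le1 .
\end{equation}
Particle--hole conjugation fixes $M$, exchanges $\Pi_+$ and $\Pi_-$, reverses $\tau_z$, and maps $A(E)$ to $A(-E)$. Hence $G(-E)=n-\|R_{hh}(E)\|_2^2+\|R_{eh}(E)\|_2^2$, and
\begin{equation}\label{D}
D(E)\equiv G(E)-G(-E)=\Tr\tau_z(1-RR^\dagger)=\Tr\tau_z\Gamma W(1-AA^\dagger)W^\dagger .
\end{equation}
The signal we use is
\[
\Iev(V,b)=\tfrac12[I(V,b)+I(-V,b)]=\tfrac12\int_0^VD(E)\,dE .
\]
For $E>0$, sector $s$ contributes to $1-AA^\dagger$ only when $E-sb>\Delta$.

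Split $M=M_0+\delta$, where $M_0$ preserves the sectors and $\delta$ exchanges them. Then $\|M_0\|\le1$ and $\|\delta\Pi_s\|_2^2=\Gsf$. Let $W_0=(1-AM_0)^{-1}$. The matrix $W_0\Pi_+$ depends only on the amplitude $a=a(\eps)$ of sector $+$, so we may define
\begin{equation}\label{Z}
Z(\eps)=(1-|a|^2)\Tr\Pi_+W_0^\dagger\tau_z\Gamma W_0\Pi_+ .
\end{equation}
Conjugation by $\tau_z$ shows that $Z$ is even in $a$. By particle--hole conjugation, the same expression for sector $-$ equals $-Z(\eps)$ when $\eps>\Delta$.

We need three estimates. With $Z_\infty=\Tr\Pi_+\tau_z\Gamma$ and $\eps>\Delta$,
\begin{equation}\label{Zest}
|Z|\le\frac{G_N\,\eps}{\sqrt{\eps^2-\Delta^2}},\qquad
|Z-Z_\infty|\le\frac{3G_N\Delta^2}{4(\eps^2-\Delta^2)},\qquad
|Z_\infty-PG_N|\le2\Gsf .
\end{equation}
To prove them, write $M_0={\rm diag}(\rho_e,\rho_h)$ in sector $+$, with $\rho_e=\rho_{\up\up}$ and $\rho_h=\rho_{\dn\dn}^*$. The electron block of $(1-a^2)W_0W_0^\dagger$ is
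\[
(1-a^2)\,k\,(1+a^2\rho_h\rho_h^\dagger)\,k^\dagger,\qquad k=(1-a^2\rho_h\rho_e)^{-1},
\]
and the hole block is analogous. The eigenvalues of both blocks lie between $(1-a^2)/(1+a^2)^2$ and $(1+a^2)/(1-a^2)=\eps/\sqrt{\eps^2-\Delta^2}$. They therefore differ from $1$ by at most $3a^2/(1-a^2)^2=3\Delta^2/[4(\eps^2-\Delta^2)]$. The first two estimates follow because $\Pi_+\Gamma\Pi_+$ is positive, does not mix electrons and holes, and has trace $G_N$. The third follows from $Z_\infty-PG_N=2\|\rho_{\up\dn}\|_2^2-2\|\rho_{\dn\up}\|_2^2$.

\subsubsection*{\small SPIN-CONSERVING INTERFACES}
M\'elin \cite{melin} observed in his model that the field acts as an opposite voltage shift for the two spins. In the tunnel limit this shift produces a constant even current at large bias, as one sees by integrating Eq.~(1) of Ref.~\cite{ilic}. Beyond that limit, multiple reflections change the whole spectrum and add an interface-dependent excess current. We find that they leave the constant unchanged.

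\medskip\noindent
{\it For every spin-conserving contact and $0<b<\Delta$,}
\begin{equation}\label{main1}
\Iev(\infty,b)=-bPG_N .
\end{equation}
{\it At finite bias $V>\Delta+b$,}
\begin{equation}\label{finiteV}
\left|P+\frac{\Iev(V,b)}{bG_N}\right|\le\frac34\,\frac{\Delta^2}{(V-b)^2-\Delta^2}.
\end{equation}

Indeed, $W=W_0$ here. Equation (\ref{D}) gives $D(E)=Z(E-b)-Z(E+b)$ for $E>0$, with $Z=0$ in the gap. The two terms cancel on integration, except near the upper limit:
\begin{equation}\label{window}
\Iev(V,b)=\frac12\sum_s s\int_\Delta^{V-sb}Z\,d\eps=-\frac12\int_{V-b}^{V+b}Z\,d\eps .
\end{equation}
Both statements now follow from Eq.~(\ref{Zest}). Since $G_N$ is the slope at large bias, we obtain the magnitude and sign of $P$ with no fitted parameter. At $V-b=10\Delta$ the error is below $0.008$ for every such contact.

Thermal corrections are exponentially small. At inverse temperature $\beta$ we have $\Iev(\infty,b)=\frac12\int_0^\infty D\,(1-2f)\,dE$. This adds $\int_\Delta^\infty Z(\eps)[f(\eps-b)-f(\eps+b)]\,d\eps$ to Eq.~(\ref{main1}). The bracket is at most $2e^{-\beta\eps}\sinh\beta b$. By Eq.~(\ref{Zest}), the error in $P$ is at most $(2\Delta/b)\sinh(\beta b)K_1(\beta\Delta)$, where $K_1$ is the modified Bessel function. This decays exponentially in $\beta(\Delta-b)$.

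The same signal separates polarization from lifetime broadening. Describe the latter by $a(\eps)\to a(\eps+i\gamma)$ \cite{dynes}, with $\gamma$ and $\rho$ independent of $b$. Equation (\ref{Z}) now defines $Z$ for all real $\eps$, and $D(E)=Z(E-b)-Z(-E-b)$. Since $Z(\pm\infty)=PG_N$, we obtain, for $b\le\Delta/2$,
\begin{equation}\label{life}
\lim_{V\to\infty}[\Iev(V,b)-\Iev(V,0)]=-bPG_N+\int_{-b}^0Z\,d\eps,\qquad
\int_{-b}^0|Z|\,d\eps\le44N\gamma .
\end{equation}

To prove the bound, note that $\psi=Wv$ obeys $\|\psi-v\|\le\|M\psi\|$. Thus $\psi^\dagger\Gamma\psi\le2\RE v^\dagger\psi-\|v\|^2$. Summing over a basis of sector $+$ gives $|Z|\le(1-|a|^2)u$, where $u=2\RE\Tr W\Pi_+-2N$.

The function $u$ is nonnegative and harmonic in $a$, and equals $2N$ at $a=0$. At $z=i(\Delta+\gamma)$ we have $|a|\le\sqrt2-1$, so $u\le2N(1+\sqrt2)$ there by Harnack's inequality. The Poisson kernel at height $\Delta$ is at least $4/(5\pi\Delta)$ on $[-b,0]$. Hence $\int_{-b}^0u\,d\eps\le19N\Delta$. Finally, $|d\ln a/dz|=|z^2-\Delta^2|^{-1/2}$ gives $1-|a|^2\le2\gamma/\sqrt{\Delta^2-b^2}\le2.31\gamma/\Delta$ on this interval. Multiplying the two bounds proves Eq.~(\ref{life}).

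\subsubsection*{\small SPIN-FLIP SCATTERING}
Spin-flip scattering permits Andreev reflection even at full polarization, and has been included in particular interface models \cite{zutic99,grein,lofwander}. A general estimate is harder. The sector that is still inside its gap can have arbitrarily narrow resonances, so an expansion in $\delta$ is not uniform. We control these resonances by averaging over the field. For $0<b_0\le\Delta/2$, define
\[
\hat P=-\frac{2}{b_0G_N}\int_0^{b_0}\omega(b)\,\Iev(V,b)\,db,\qquad
\omega(b)=\frac2{b_0}\sin^2\frac{\pi b}{b_0}.
\]
The weight $\omega$ has unit integral and mean $b_0/2$. We take $\rho$ to be constant over this range of fields. Our main result is the following.

\medskip\noindent
{\it There is an absolute constant $C$ such that, for every contact and all $4\Delta\le V\le\infty$,}
\begin{equation}\label{main2}
|\hat P-P|\le\frac34\,\frac{\Delta^2}{(V-b_0)^2-\Delta^2}+C\,\frac{\Delta^2}{b_0^2}\,\frac{\Gsf}{G_N}.
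\end{equation}
{\it Conversely, there are pairs of contacts, with arbitrarily small $\Gsf/G_N$, that have the same $G_N$, the same $\Gsf$, the same $I(V,b)$ at all biases, fields, and temperatures, and polarizations $\pm\Gsf/(2G_N)$.}

\medskip
At $b_0=\Delta/2$ and large bias, the estimate $\hat P$ is therefore optimal in the worst case, up to a constant factor. We prove Eq.~(\ref{main2}) in four steps and then construct the pairs.

\medskip\noindent{\it Decomposition.}
Fix a sector $s$ and an energy $\eps=E-sb>\Delta$. Put $a=a(\eps)$ and $\kappa=(1+a)/(1-a)$. The other sector, $\bar s=-s$, has amplitude $w=a(\eps+2sb)$. We regard $w$ as an independent variable in the unit disk. Define
\[
\Psi=\sqrt{1-a^2}\,W_0\Pi_s,\qquad Y=\delta\Psi,\qquad \Xi=WAY .
\]
Then $\Psi$ and $Y$ do not depend on $w$, and $Y=\Pi_{\bar s}Y$. Also $\|\Psi\|^2\le\kappa$ and $\|Y\|_2^2\le\kappa\Gsf$. The resolvent identity gives $\sqrt{1-a^2}\,W\Pi_s=\Psi+\Xi$. The contribution of sector $s$ to Eq.~(\ref{D}) is thus $sZ(\eps)+2\RE L+Q$, where
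\[
L=\Tr\Psi^\dagger\tau_z\Gamma\Xi,\qquad Q=\Tr\Xi^\dagger\tau_z\Gamma\Xi,\qquad
|Q|\le q\equiv\|\Gamma^{1/2}\Xi\|_2^2 .
\]
Consequently,
\begin{equation}\label{split}
\Iev(V,b)=-\frac12\int_{V-b}^{V+b}Z\,d\eps+\frac12\sum_s\int_\Delta^{V-sb}(2\RE L+Q)\,d\eps .
\end{equation}

We have $\Pi_s\Gamma\Pi_s\le\Pi_s(1-M_0^\dagger M_0)\Pi_s$. Equation (\ref{flux}), applied to $M_0$ and to $M$, then gives $\|\Gamma^{1/2}\Psi\|\le1$ and $\|\Gamma^{1/2}(\Psi+\Xi)\|\le1$. So $\Gamma^{1/2}\Xi$ is bounded in the disk. Being rational in $w$, it is continuous up to the boundary, and so are $L$ and $q$.

\medskip\noindent{\it Bounds inside the disk.}
Put $\Phi=M\Xi+Y$, so that $\Xi=A\Phi$. Expanding $q=\|A\Phi\|_2^2-\|\Phi-Y\|_2^2$ gives
\begin{equation}\label{balance}
q+(1-a^2)\|\Pi_s\Phi\|_2^2+(1-|w|^2)\|\Pi_{\bar s}\Phi\|_2^2
=2\RE\Tr Y^\dagger\Phi-\|Y\|_2^2\equiv p .
\end{equation}
Thus $p$ is a harmonic function of $w$ with $p\ge q$. At $w=0$ we have $AY=0$, so $\Phi=Y$ and $p=\|Y\|_2^2$. Harnack's inequality gives
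\[
p\le\kappa\Gsf\,\frac{1+|w|}{1-|w|}\le\kappa\Gsf\left(1+\frac{4|w|}{1-|w|^2}\right).
\]
Since $p\le2\|Y\|_2\|\Pi_{\bar s}\Phi\|_2$, Eq.~(\ref{balance}) also gives
\[
\|\Pi_{\bar s}\Xi\|_2=|w|\,\|\Pi_{\bar s}\Phi\|_2\le\frac{2|w|\sqrt{\kappa\Gsf}}{1-|w|^2}.
\]

Projecting $\Xi=A(M\Xi+Y)$ on sector $s$ gives $\Pi_s\Xi=W_0A\delta\,\Pi_{\bar s}\Xi$. Hence
\begin{equation}\label{L}
L=\Tr\big[\Psi^\dagger\tau_z\Gamma W_0\Pi_sA\delta\,\Pi_{\bar s}\Xi\big]
+\Tr\big[\Psi^\dagger\tau_z(\Pi_s\Gamma\Pi_{\bar s})\,\Xi\big].
\end{equation}
In the first term, $\|\Gamma^{1/2}\Psi\|\le1$ and $\|\Gamma^{1/2}W_0\Pi_s\|\le(1-a^2)^{-1/2}\le\sqrt\kappa$. In the second, $\Pi_s\Gamma\Pi_{\bar s}=-\Pi_s(M_0^\dagger\delta+\delta^\dagger M_0)\Pi_{\bar s}$ has Hilbert--Schmidt norm at most $2\sqrt{\Gsf}$. By the Cauchy--Schwarz inequality, the two terms are at most $a\sqrt{\kappa\Gsf}\,\|\Pi_{\bar s}\Xi\|_2$ and $2\sqrt{\kappa\Gsf}\,\|\Pi_{\bar s}\Xi\|_2$ in modulus. Therefore $|L|\le6\kappa\Gsf|w|/(1-|w|^2)$.

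Now set $w=a(x+iy)$ with $y>0$. The definition of $a$ gives $y\le\Delta(1-|w|^2)/(2|w|)$. So $L$ is analytic and $p$ is harmonic in $x+iy$, with
\begin{equation}\label{half}
|L|\le3\kappa\Gsf\,\Delta/y,\qquad q\le p\le\kappa\Gsf\,(1+2\Delta/y).
\end{equation}

\medskip\noindent{\it The field average.}
At fixed $\eps$, the average over $b$ is an average over $x=\eps+2sb$. Its weight is $\Omega(x)=b_0^{-1}\cos^2[\pi(x-x_0)/2b_0]$ on $|x-x_0|\le b_0$, where $x_0=\eps+sb_0$. Both $\Omega$ and $\Omega'$ vanish at the ends, and
\[
\int\Omega=1,\qquad\int|\Omega'|=2/b_0,\qquad\int|\Omega''|=2\pi/b_0^2 .
\]
Taylor's formula in the imaginary direction, followed by integration by parts in $x$, gives
\[
\int\Omega\,L(x)\,dx=\int(\Omega+iy\Omega')\,L(x+iy)\,dx-\int_0^y v\,dv\int\Omega''\,L(x+iv)\,dx .
\]
(Apply it first slightly above the real axis and use continuity.) With $y=b_0/2$, Eq.~(\ref{half}) bounds the right side by $3(4+\pi)\kappa\Gsf\Delta/b_0$.

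Next, $\Omega$ is at most $\pi$ times the Poisson kernel $b_0/\{\pi[(x-x_0)^2+b_0^2]\}$. Apply the Poisson formula to $p$ on a line $y>0$, where $p$ is bounded, use $q\le p$, and let $y\to0$. This gives
\[
\int\Omega\,q\,dx\le\pi\,p(x_0+ib_0)\le8\kappa\Gsf\Delta/b_0 .
\]
The field average of $2\RE L+Q$ is therefore at most $52\kappa\Gsf\Delta/b_0$ in modulus. Since $\kappa=\sqrt{(\eps+\Delta)/(\eps-\Delta)}$, we have $\int_\Delta^{3\Delta}\kappa\,d\eps<4.6\Delta$. Energies $\eps\le3\Delta$ thus contribute at most $240\,\Gsf\Delta^2/b_0$ to the average of the last term in Eq.~(\ref{split}).

\medskip\noindent{\it High energies.}
For $\eps\ge3\Delta$, both $a$ and $w$ are at most $\alpha=\Delta/(\eps-\Delta)\le1/2$. The Neumann series gives, with absolute constants,
\[
\|\Psi-\Pi_s\|=O(\alpha),\qquad\|\Xi\|_2=O(\alpha\sqrt{\Gsf}),\qquad
\|\Xi-A\delta\Pi_s\|_2=O(\alpha^2\sqrt{\Gsf}).
\]
Then $Q$ and the first term of Eq.~(\ref{L}) are $O(\alpha^2\Gsf)$. The second term equals $\Tr\Pi_s\tau_z\Gamma\Pi_{\bar s}A\delta\Pi_s+O(\alpha^2\Gsf)$. This trace vanishes, because $A$ exchanges electrons and holes and the other factors do not. Since $\int_{3\Delta}^\infty\alpha^2d\eps=\Delta/2$, these energies contribute $O(\Gsf\Delta)$ at every field.

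We now average Eq.~(\ref{split}), multiply by $-2/(b_0G_N)$, and use Eq.~(\ref{Zest}) for the first term. This proves Eq.~(\ref{main2}).

\medskip\noindent{\it Indistinguishable contacts.}
Take $N=3$ and a single channel in the conductor. Let $\rho$ have unit entries for the following transitions and zeros elsewhere:
\begin{align*}
\text{first contact:}\quad&1{\dn}\to2{\up},\quad2{\dn}\to3{\dn},\quad2{\up}\to3{\up},\quad3{\dn}\to2{\dn},\quad1{\up}\to1{\dn};\\
\text{second contact:}\quad&1{\up}\to2{\up},\quad2{\dn}\to3{\up},\quad1{\dn}\to2{\dn},\quad2{\up}\to1{\up},\quad3{\up}\to3{\dn}.
\end{align*}
In the first contact the conductor feeds the state $1{\up}$ and receives $3{\up}$, so $P=1$. In the second it feeds $1{\dn}$ and receives $3{\dn}$, so $P=-1$. Both have $G_N=1$ and $\Gsf=2$.

Write $a_\pm=a(E\mp b)$. Up to signs, an incoming electron follows the unique path
\begin{align*}
\text{first contact:}\quad&e1{\up}\xrightarrow{a_+}h1{\dn}\to h2{\up}\xrightarrow{a_-}e2{\dn}\to e3{\dn}\xrightarrow{a_-}h3{\up},\\
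\text{second contact:}\quad&e1{\dn}\xrightarrow{a_-}h1{\up}\to h2{\up}\xrightarrow{a_-}e2{\dn}\to e3{\up}\xrightarrow{a_+}h3{\dn},
\end{align*}
and leaves as a hole. Both contacts have $G(E)=1+|a_+|^2|a_-|^4$, and hence the same current. Add $m$ reflectionless orbital modes in parallel to each. Then $G_N=2m+1$, $\Gsf=2$, and $P=\pm1/(2m+1)=\pm\Gsf/(2G_N)$, as claimed.

\medskip
Our proof gives a large value of $C$, several hundred, which we have not optimized. Equation (\ref{main2}) settles the scaling of the error but not its best coefficient. The lower bound concerns fields of either sign along one axis. It leaves open what can be gained by rotating the field.

\subsubsection*{\small ZERO MAGNETIC FIELD}
Most Andreev experiments are done at $b=0$, where reversing all spins in a contact does not change its current. Two parallel copies of a contact then have the same curve as the contact in parallel with its spin-reversed image. The first device has polarization $P$ and the second has polarization zero. Zero-field data can therefore, in general, only bound $|P|$ from above.

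The ballistic formula of Refs.~\cite{dejong,soulen} is not such a bound, because spin-dependent phases create subgap resonances \cite{grein}. For example, one mode with $\rho_{\up\up}=-\rho_{\dn\dn}=\sqrt{1-T}$ has $G(0)=4$ and $G_N=2T$. The formula does become a bound if $G(0)$ is replaced by
\[
\bar G=\frac1\pi\int_{-\Delta}^{\Delta}\frac{G(E)\,dE}{\sqrt{\Delta^2-E^2}} .
\]
Let $T_{j\sigma}$ be the transmission eigenvalues for spin $\sigma$, and put $g_\sigma=\sum_j2T_{j\sigma}/(2-T_{j\sigma})$.

\medskip\noindent
{\it For every spin-conserving contact at $b=0$,}
\begin{equation}\label{zero}
|P|\le1-\frac{\bar G}{2G_N},\qquad\qquad\bar G\le\frac{4g_\up g_\dn}{g_\up+g_\dn}.
\end{equation}
{\it The first bound is an equality if one spin is perfectly transmitted. The second is an equality if $T_{j\sigma}$ is independent of $j$, whatever the phases and the mode mixing.}

\medskip
In the gap $R$ is unitary, so $G=2\|R_{he}\|_2^2$. Consider sector $+$. Put $U=\rho_e\rho_h$, $T_e=1-\rho_e\rho_e^\dagger$, and $T_h=1-\rho_h^\dagger\rho_h$. The contribution of this sector to $\|R_{he}\|_2^2$ is $\|T_h^{1/2}(1-a^2U)^{-1}T_e^{1/2}\|_2^2$. Under the weight defining $\bar G$, the number $a^2$ is uniformly distributed on the unit circle. By Parseval's identity, the average contribution is
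\[
J=\Tr T_hF,\qquad F=\sum_{j\ge0}U^jT_eU^{\dagger j}.
\]
Since $T_e\le1-UU^\dagger$, the sum is bounded by a telescoping one, and $0\le F\le1$. Put $F'=\rho_hF\rho_h^\dagger$. Then $1-F=\rho_e(1-F')\rho_e^\dagger$, so
\[
J=\Tr F-\Tr F'=\Tr(1-\rho_e^\dagger\rho_e)(1-F').
\]
The two expressions for $J$ give $J\le G_\dn$ and $J\le G_\up$. The same bounds hold in sector $-$. Hence $\bar G\le4\min(G_\up,G_\dn)$, which is the first inequality. If one spin is perfectly transmitted, then $U=0$ and equality holds.

For the second inequality, let $X$ be Hermitian, let $\varrho$ be a contraction, and put $T=1-\varrho^\dagger\varrho$. We have $\Tr[X(1-T)]^2\le\Tr X^2(1-T)^2$. Together with the Cauchy--Schwarz inequality this gives
\[
\Tr X^2-\Tr(\varrho X\varrho^\dagger)^2\ \ge\ \Tr X^2T(2-T)\ \ge\ \frac{(\Tr TX)^2}{\Tr[T/(2-T)]}.
\]
Apply this to $(X,\varrho)=(F,\rho_h)$ and to $(1-F',\rho_e)$, and add. The left sides sum to $2(\Tr F-\Tr F')=2J$. The right sides sum to $2J^2(1/g_\up+1/g_\dn)$. Thus $J\le g_\up g_\dn/(g_\up+g_\dn)$ in each sector, which proves the bound. If the transmission eigenvalues do not depend on $j$, then $F$ is a multiple of the identity and every step is an equality.

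If all transmission eigenvalues are at most $T_{\max}$, the second bound implies $P^2\le1-(1-T_{\max}/2)\bar G/G_N$. For a single orbital mode, the equality determines the magnitude of the polarization without knowledge of the phases:
\[
P^2=1-\frac{4\bar G}{G_N(4+\bar G)} .
\]

\end{document}
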